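\documentclass[prb,aps,eqsecnum,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Dipolar ordering of 4f--3d Ising ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ordering temperature of ferromagnetic Ising ladders coupled to one another only by
the dipolar interaction, which is kept at all distances. The ladders may contain competing
exchange, as in the model fitted to the molecular compounds Tb$_2$Cu$_3$ and Dy$_2$Cu$_3$. With $W$
the energy of a domain wall and $D$ the dipolar energy scale, we prove that the transition is
governed by $\lambda=(D/T)\exp(W/T)$. For small $\lambda$ there is no long-range order, whatever the
packing. For large $\lambda$ and weak $D$, every rectangular packing in which adjacent ladders are
mirror images orders antiferromagnetically, for any direction of the easy axis. For these packings
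$W/T_C=\ln(W/D)-\ln\ln(W/D)+O(1)$, and there is no net moment at any temperature. No mean-field
approximation is made. For the two compounds we find $W=J+J'+J''$, and their published ordering
temperatures correspond to $\lambda\approx4$ and $2$.
\end{abstract}

\maketitle

\section{Introduction}

Coordination chemistry can join large and strongly anisotropic moments into chains or ladders, and
can separate these units so well that no exchange path runs between them. Such crystals still order
in three dimensions, often at temperatures far above the dipolar energy of two ions. To design
either a bulk molecular magnet or a well isolated magnetic chain, one has to know what sets this
temperature.

The oxamato-bridged ladders L$_2$Cu$_3$, with L a lanthanide, are a good example. Evangelisti
{\it et al.}~\cite{ev} observed transitions at 0.81~K for L~=~Tb and 0.75~K for L~=~Dy. They
accounted for the paramagnetic data by an Ising ladder with ferromagnetic L--Cu exchange and
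antiferromagnetic second-neighbor exchange. They proposed that the transitions are driven by dipolar
forces and that the order is probably antiferromagnetic. Their model describes a single ladder and
has no transition, so neither proposal could be derived from it. Dipolar ordering has also been
invoked for other molecular chains.\cite{wynn,lhotel}

Estimates of $T_C$ for such systems rest on mean-field arguments. Chain mean-field
theory~\cite{sip} gives $T_C\sim D\xi$, with $D$ the interchain coupling and $\xi$ the correlation
length of one chain. Treating correlated segments as point dipoles, as was done for a Heisenberg
chain in Ref.~\cite{lhotel}, gives $T_C\sim D\xi^2$. For Ising chains with ferromagnetic
nearest-neighbor couplings, the asymptotic law corresponding to the first form was established by
Weng, Griffiths and Fisher,\cite{wgf} and Todo~\cite{todo} related its prefactor to a quantum
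critical point. Dipolar couplings take both signs and are not absolutely summable, so these
treatments do not apply to them.

Long-range order of lattice dipoles was proved by Fr\"ohlich and Spencer~\cite{fs} for discrete
orientations and by Giuliani~\cite{giu} for continuous ones. These works concern dipoles without
exchange, at $T\lesssim D$, and use reflection positivity in every lattice direction. In a ladder
this property is in general lost along the legs. The required reflection reverses the transverse
components of the moments, which ferromagnetic exchange opposes.

Below we prove that $T_C$ is fixed by $T_C\sim D\xi$, up to constants, for Ising ladders with the
full dipolar interaction. To our knowledge this is the first such result for dipolar coupling. The
upper bound on $T_C$ holds for every packing. The matching lower bound and the antiferromagnetic
structure are obtained for mirror-symmetric packings. They use only reflections in planes parallel
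to the ladders, the missing reflection being replaced by an estimate derived in the Appendix. We
then compare the result with the data of Ref.~\cite{ev}.

\section{Structural and model details}
\label{model}

We set $k_{\rm B}=1$ and $\beta=1/T$, and measure lengths in units of the ladder period $b$. A ladder
runs along $z$ and has cells $n=1,\dots,N$. Each cell holds $p$ spins $\sigma_{n\alpha}=\pm1$, and is
called polarized if they are all equal. The exchange energy is
\begin{equation}\label{E}
E=\sum_{n=1}^{N-1}\varepsilon(\sigma_n,\sigma_{n+1}).
\end{equation}
We assume that $\varepsilon\geq0$, that $\varepsilon$ is unchanged when all spins are reversed, and
that it vanishes exactly when all $2p$ spins are equal. Section~\ref{comp} shows that the
L$_2$Cu$_3$ ladder has this form. As a boundary condition, the two end cells are polarized, each
with a free sign.

The link $n$, between cells $n$ and $n+1$, is {\it excited} if its energy is positive. Let
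$\varepsilon_0$ be the smallest positive value of $\varepsilon$. A {\it defect} $\gamma$ is a maximal
run of excited links, together with the spins of its cells. It has $|\gamma|$ links and energy
$E(\gamma)\geq\varepsilon_0|\gamma|$. Its first and last cells are polarized, and we call it a
{\it wall} if their signs differ. The least energy of a wall is denoted by $W$.

As in Ref.~\cite{ev}, the ions of one ladder share an easy axis. In ladder $x$ their moments are
$\mu g_\alpha\sigma_{xn\alpha}{\bf e}_x$, with $|{\bf e}_x|=1$, $g_\alpha>0$ and $\max g_\alpha=1$.
The Hamiltonian is $\sum_xE(\sigma_x)+U$, where $U$ is the dipolar energy of all pairs of ions. We
define
\begin{equation}
D=\mu^2/b^3,\qquad \xi=e^{\beta W},\qquad \lambda=\beta D\xi .
\end{equation}

A {\it general packing} is any finite set of parallel copies of the ladder, each with its own easy
axis, in which no two ions are closer than a fixed distance. The sample may be isolated or repeated
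periodically in the two lateral directions. In the latter case the image sums converge absolutely.

A {\it mirror packing} is built from one ladder, placed anywhere inside the column
$(0,a_1)\times(0,a_2)\times\mathbb R$, with any easy axis $(e_1,e_2,e_3)$. Repeated reflection in the
faces gives columns $x=(x_1,x_2)$. We take $N\times N$ columns, with $N$ even and lateral periodic
boundary conditions. The reflected easy axes are oriented as
\begin{equation}\label{axes}
{\bf e}_x=\bigl((-1)^{x_2}e_1,\;(-1)^{x_1}e_2,\;(-1)^{x_1+x_2}e_3\bigr).
\end{equation}
The state with all $\sigma=1$ therefore consists of ferromagnetic ladders whose moments cancel in
each group of $2\times2$.

Positive constants $c$ and $C$ may change from line to line. They depend on $\varepsilon$, the
$g_\alpha$ and the geometry, but never on $T$, $D$ or the size of the sample. Labeling the ions by
$i$, we shall prove the following.

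{\bf (A)} {\it In any general packing, if $\lambda\leq c$, then for all real $f_i$}
\begin{equation}\label{A}
\Bigl\langle\Bigl(\sum_if_i\sigma_i\Bigr)^2\Bigr\rangle\leq C\xi\sum_if_i^2 .
\end{equation}
{\it Thus the susceptibility is bounded at every wave vector, and there is no long-range order.}

{\bf (B)} {\it For a mirror packing there is $D_0>0$, and for each $\eta>0$ a constant $C_\eta$, with
the following property. If $D\leq D_0$ and $\lambda\geq C_\eta$, then for all sufficiently large $N$
and all ions $i,j$,}
\begin{equation}\label{B}
\langle\sigma_i\sigma_j\rangle\geq1-\eta .
\end{equation}
{\it Thus the crystal has the antiferromagnetic order (\ref{axes}).}

{\bf (C)} {\it In a mirror packing, at any $T$ and $D>0$, a uniform field $H$ lowers the free energy
per ion by at most $C\mu^2H^2/D$ as $N\to\infty$. Thus there is no spontaneous net moment.}

Since $\lambda$ decreases with $T$, (A) and (B) confine the transition of a mirror packing to
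$c\leq\lambda\leq C$. With $y=W/T$ we have $ye^y=\lambda W/D$, and hence
\begin{equation}\label{law}
\frac{W}{T_C}=\ln\frac WD-\ln\ln\frac WD+O(1),\qquad D\to0 .
\end{equation}
Should more than one transition occur in this interval, each of them obeys Eq.~(\ref{law}).

One representation of $U$ is used throughout. Spread each moment smoothly and with spherical
symmetry over a small ball of fixed radius. The closed balls are disjoint and, in a mirror packing,
avoid the faces. By Newton's theorem the pair energies do not change. If $m=m(\sigma)$ is the
resulting magnetization density in units of $\mu$, magnetostatics gives
\begin{equation}\label{U}
U=2\pi D\|Pm\|^2+{\rm const}.
\end{equation}
Here $P$ is the orthogonal projection, in the space $L^2$ of vector fields, onto the closure of the
gradients of smooth compactly supported functions. We write $(\cdot,\cdot)$ for the scalar product
in $L^2$.

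\section{Magnetic properties above the transition}

In this section we prove (A). The nonsummable part of $U$ will be replaced by Gaussian fields, so we
first need estimates that hold in fields of any strength. Cut each ladder into {\it segments} of $q$
to $2q$ cells, with $q$ a constant chosen below and $N\geq q$. Segment $j$ has magnetization
$M_j=\sum g_\alpha\sigma_{n\alpha}$. We give it an additional weight $e^{\varphi_jM_j}$, with
$\varphi_j$ an arbitrary real number.

\subsection{Isolated ladder}

Let $Z(a,d)$ be the partition function of a segment whose first and last cells are in the states $a$
and $d$. It is within a constant factor of its largest term. The configuration giving that term has
$E\leq2\max\varepsilon$, since otherwise polarizing the interior along the field would give a larger
one.

The dominant configurations for $(a,d)$ and $(a',d')$ thus have at most
$4\max\varepsilon/\varepsilon_0$ excited links in total. For $q$ large enough, there is a stretch
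where neither is excited and which can hold a wall of energy $W$. Exchange the two configurations
beyond this stretch. If their signs on the stretch differ, insert that wall in one and its reverse in
the other. The total magnetization is unchanged, and the total exchange energy rises by at most $2W$.
Therefore
\begin{equation}\label{cross}
Z(a,d)Z(a',d')\leq(C\xi)^2\,Z(a,d')Z(a',d).
\end{equation}

Now take an interval of the ladder with the adjacent cells fixed. Read from left to right, its cells
form a Markov chain. Across a segment the transition probability $\pi(a,d)$ equals $Z(a,d)$ times a
function of $a$ and a function of $d$. Let $\rho_-\leq1\leq\rho_+$ be the extreme values of
$\pi(a,d)/\pi(a',d)$ over the allowed $d$. By Eq.~(\ref{cross}),
\[
\sum_d\min\{\pi(a,d),\pi(a',d)\}\geq\max\{\rho_-,1/\rho_+\}
\geq(\rho_-/\rho_+)^{1/2}\geq1/(C\xi).
\]
Two chains with different left boundary cells can thus be coupled so that, in each complete segment,
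they merge with probability at least $1/(C\xi)$. Once merged they stay together. The mean number of
cells in which they differ is at most $C_1\xi$, for a constant $C_1\geq1$. The same holds for a change
of the right boundary cell.

\subsection{Summable couplings}

Next add pair couplings $K_{ij}$ of either sign, within and between ladders, with
$\sum_j|K_{ij}|\leq CD$ for all $i$. We use block updates and path coupling.\cite{coupling}

Let $R=\lceil8C_1\xi\rceil$. A {\it window} $\Lambda$ is the intersection of a ladder with $R$
consecutive cell positions. Windows are counted with multiplicity, so every cell lies in $R$ of them.
Update each window at unit rate according to its conditional Gibbs distribution. Consider two
configurations that differ in one cell, and measure distance by the number of differing cells. There
are three contributions to its rate of change.

(i) Each of the $R$ windows containing that cell removes the difference.

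(ii) At most two windows adjoin the cell along the ladder. The couplings $K$ change their conditional
distributions by at most $C\beta DR$ in total variation. Each of these windows therefore adds at most
$C_1\xi+C\beta DR^2$ to the mean distance.

(iii) Any other window feels the difference only through $K$. It adds at most $CR\beta\sum|K_{ij}|$,
with $i$ in the window and $j$ in the cell. The sum over all windows is at most $C\beta DR^2$.

The total is at most $-R+2C_1\xi+C\beta DR^2$, which is below $-R/2$ for small $\lambda$. Any two
configurations are joined by single-cell changes. Hence the dynamics contracts the Lipschitz constant
of every function at rate $R/2$. Applied to eigenfunctions, this shows that its spectral gap is at
least $R/2$.

For $F=\sum f_i\sigma_i$, the conditional variance in a window is at most
$pR\sum_{i\in\Lambda}f_i^2$. Therefore, for all fields $\varphi$,
\begin{equation}\label{var}
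{\rm Var}_\varphi F\leq\frac2R\sum_\Lambda\langle{\rm Var}_\Lambda F\rangle_\varphi
\leq2pR|f|^2\leq C\xi|f|^2 .
\end{equation}

\subsection{Dipolar tail}

Move all the moments of each segment to one of its ions. The dipolar energy between distinct segments
becomes $\frac12M\cdot{\cal K}M$. Equation~(\ref{U}) for these displaced moments, with $\|P\|=1$ and
the bounded diagonal terms subtracted, gives $\|{\cal K}\|\leq C_2D$. The displacement changes the
coupling of two ions at distance $r$ by at most $CD/(1+r)^4$, which is summable. Up to a constant, we
may therefore write
\[
-\beta U=\tfrac12M\cdot AM-\beta\sum_{i<j}K_{ij}\sigma_i\sigma_j,\qquad
A=\beta(2C_2D-{\cal K}).
\]
Here $0<A\leq3C_2\beta D$. The couplings $K$, which include the term $C_2D|M|^2$, are of the type
just treated.

We conclude with an argument of Bauerschmidt and Bodineau.\cite{bb} Write $e^{M\cdot AM/2}$ as the
average of $e^{\varphi\cdot M}$ over a Gaussian field of covariance $A$. After summing over the spins,
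$\varphi$ has a density $e^{-{\cal V}}$ with Hessian
\[
{\cal V}''=A^{-1}-{\rm Cov}_\varphi(M)\geq\frac1{3C_2\beta D}-C\xi\geq\frac1{6C_2\beta D}
\]
for small $\lambda$. The Brascamp--Lieb inequality~\cite{bl} implies that, when
${\cal V}''\geq\kappa>0$, the variance of a function is at most $\kappa^{-1}$ times the mean square of
its gradient. The gradient of $\langle F\rangle_\varphi$ is ${\rm Cov}_\varphi(M,F)$, and by
Eq.~(\ref{var}) its norm is at most $C\xi|f|$. Thus
\[
{\rm Var}\,F=\langle{\rm Var}_\varphi F\rangle+{\rm Var}\,\langle F\rangle_\varphi
\leq C\xi(1+\lambda)|f|^2 .
\]
Since $\langle F\rangle=0$ by symmetry, (A) follows.

\section{Low-temperature properties}

We now take a mirror packing and prove (B) and (C). We first separate the energy of the single
ladders from their mutual coupling. We then show that walls are rare and that adjacent ladders rarely
disagree, and finally combine these facts in a Peierls argument.

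\subsection{Image decomposition}

Let $P_x$ project onto the closure of the gradients of smooth functions compactly supported in column
$x$. Then $P_xm$ is the gradient of the potential of ladder $x$ with Dirichlet conditions on the
faces. The $P_x$ are mutually orthogonal, and $\Pi=P-\sum_xP_x$ is a projection. Define
\[
U_0(\sigma_x)=2\pi D\|P_xm\|^2,\qquad h=E+U_0,\qquad Q(\sigma)=4\pi\beta D\|\Pi m(\sigma)\|^2 .
\]
The Gibbs weight is
\begin{equation}\label{weight}
e^{-Q(\sigma)/2}\prod_xe^{-\beta h(\sigma_x)} .
\end{equation}
The function $U_0$ is the same in every column. Expansion in the Dirichlet modes of the rectangle
shows that the potential of one ion decays exponentially along its column. The pair couplings in
$U_0$ are thus bounded by $CDe^{-c|n-n'|}$. We regard $Q$ as a nonnegative quadratic form on
real-valued arrays $\sigma$.

Let $\theta$ be the reflection of the sample in a pair of opposite planes made of faces, and let
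$\theta_0$ be its linear part. The map $(\Theta m)({\bf r})=-\theta_0m(\theta{\bf r})$ is the
reflection used in Refs.~\cite{fs,giu}. It is orthogonal and commutes with $P$. By Eq.~(\ref{axes}),
it simply exchanges the arrays $\sigma_x$ and $\sigma_{\theta x}$. A gradient invariant under $\Theta$
derives from an odd potential, which vanishes on the two planes.

If $\sigma_x$ is independent of $x$, the potential is odd in every face, and so $\Pi m=0$. It follows
that
\begin{equation}\label{null}
Q(\sigma+\tau)=Q(\sigma)\quad\mbox{whenever $\tau_x$ is independent of $x$.}
\end{equation}

Next write $m=u+\Theta v$, with $u$ and $v$ supported in one half of the sample. Let $P_+$ be the
Dirichlet projection for that half. The method of images gives $P(v+\Theta v)=P_+v+\Theta P_+v$.
Hence $(u,P\Theta v)=-(u,(P-P_+)v)$, and
\begin{equation}\label{rp}
\|Pm\|^2=\|P_+u\|^2+\|P_+v\|^2+\|(P-P_+)(u-v)\|^2 .
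\end{equation}
A Gaussian in $u-v$ is a positive semidefinite kernel. So is $e^{-Q/2}$, as a kernel between the two
halves.

For nonzero positive measures $\nu_x$ with finite support, put
${\cal Z}(\{\nu_x\})=\int e^{-Q/2}\prod_xd\nu_x(\sigma_x)$. We obtain the chessboard
estimate~\cite{fils}
\begin{equation}\label{chess}
{\cal Z}(\{\nu_x\})\leq\prod_x{\cal Z}(\nu_x,\dots,\nu_x)^{1/N^2}.
\end{equation}
To see this, maximize the ratio of the two sides over all assignments of the given measures to the
columns, with repetitions allowed. By the Schwarz inequality, reflecting either half of a maximizer
gives another maximizer. Repeated reflections lead to a constant assignment, for which the ratio is
one.

Apply Eq.~(\ref{chess}) to the measures $e^{-\beta h}$, shifted by arbitrary real arrays $\phi_x$. By
Eq.~(\ref{null}), the right side is the partition function. This gives
$\langle e^{\sigma\cdot Q\phi}\rangle\leq e^{Q(\phi)/2}$, which is Gaussian domination.\cite{fss} By
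projecting on the span of the fields $\Pi m(\phi)$, we get, for every $v\in L^2$,
\begin{equation}\label{gd}
\langle e^{(\Pi m,v)}\rangle\leq\exp\frac{\|v\|^2}{8\pi\beta D}.
\end{equation}

\subsection{Domain walls}

Removing a wall from one ladder reverses all its spins on one side, and may cost a dipolar energy
proportional to its length. Equation~(\ref{chess}) allows us to remove the same wall from all ladders
at once. Let $s_n=\pm1$ be a sequence with $r$ changes of sign, and put
$(s\sigma)_{xn\alpha}=s_n\sigma_{xn\alpha}$. In the Appendix we prove
\begin{equation}\label{twist}
\bigl\langle e^{[Q(\sigma)-Q(s\sigma)]/2}\bigr\rangle\leq e^{C(1+\beta D)rN^2}.
\end{equation}
The exponent is proportional to the area of the cuts, with no logarithm of $N$.

Fix a compatible family of defects of one ladder, $r$ of which are walls. Their sets of cells are
disjoint; let $I$ be the union. Let ${\cal E}$ be the event that every ladder has the prescribed spins
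on $I$. Choose $s$ to change sign once in each wall and nowhere else. In $s\sigma$, the two end cells
of each defect have the same polarization. Define $\sigma'$ by filling the defects with that
polarization, and by $\sigma'=s\sigma$ outside $I$.

The map $\sigma\mapsto\sigma'$ is injective on ${\cal E}$ and respects the boundary condition. In each
ladder it lowers $E$ by $\sum E(\gamma)$ and changes $U_0$ by at most $CD\sum|\gamma|$. Moreover,
$\sigma-s\sigma'$ is the same in all columns, so $Q(\sigma)=Q(s\sigma')$ by Eq.~(\ref{null}). Summing
the weights (\ref{weight}) over ${\cal E}$, and applying Eq.~(\ref{twist}) to the sum over $\sigma'$,
we find
\[
\Pr({\cal E})^{1/N^2}\leq\prod_\gamma w(\gamma),\qquad
w(\gamma)=e^{-\beta E(\gamma)+C_3(1+\beta D)|\gamma|}.
\]
Now use Eq.~(\ref{chess}), with each $e^{-\beta h}$ restricted to the spins prescribed in its own
ladder. For any family $\Gamma$ of distinct defects, in any ladders, this gives
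\begin{equation}\label{defects}
\Pr(\mbox{all $\gamma\in\Gamma$ occur})\leq\prod_{\gamma\in\Gamma}w(\gamma).
\end{equation}

Set $D_0=\varepsilon_0/(2C_3)$ and $\beta'=\beta(1-C_3D/\varepsilon_0)$. For $D\leq D_0$ we have
$\beta'\geq\beta/2$ and $w(\gamma)\leq e^{-\beta'E(\gamma)+C_3|\gamma|}$. At most $k2^{p(k+1)}$ defects
of length $k$ contain a given link. If $\beta_0$ is a large constant and $\beta'\geq\beta_0$, a wall
satisfies $\beta'E(\gamma)\geq(\beta'-\beta_0)W+\beta_0\varepsilon_0|\gamma|$. Any defect satisfies
this with $\varepsilon_0$ in place of $W$. Summing over the defects through a given link, we obtain
\begin{equation}\label{sums}
\sum_{\rm walls}w(\gamma)e^{2|\gamma|}\leq Ce^{-\beta'W},\qquad
\sum_{\rm all}w(\gamma)e^{2|\gamma|}\leq Ce^{-\beta'\varepsilon_0}.
\end{equation}

\subsection{Adjacent ladders}

We next choose fields $v$ in Eq.~(\ref{gd}) that measure the difference between the magnetizations of
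two adjacent ladders. Let $\Phi_{n\alpha}$ be the Dirichlet potential, in the reference column, of the
ion $(n,\alpha)$ with $\sigma_{n\alpha}=1$. Put $\Phi_\alpha=\sum_{n\in\mathbb Z}\Phi_{n\alpha}$, a sum
that converges exponentially. On a face of the column, pick a small open patch within $0<z<1$ and away
from the edges.

The normal derivatives $\partial_\perp\Phi_\alpha$ are linearly independent on the patch. Indeed,
suppose that a combination $\sum c_\alpha\Phi_\alpha$ has zero normal derivative there. It also
vanishes there and is harmonic, so it vanishes everywhere outside the balls. Outside the balls it
equals the Dirichlet potential of the corresponding point dipoles. By analyticity that potential is
identically zero, and its singularities force every $c_\alpha$ to vanish.

There is consequently a smooth function $\psi$, supported in the patch, such that
\[
\int\psi\,\partial_\perp\Phi_\alpha=g_\alpha\qquad\mbox{for all }\alpha .
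\]
Extend $\psi$ evenly to a thin neighborhood of the patch that avoids the balls. Carry it by reflection
to the face between columns $x$ and $y$. For an interval $B$ of cells, let $v$ be the gradient of the
sum of its translates by $n\in B$ along $z$. Then $\|v\|^2\leq C|B|$, and the fields belonging to
different faces or to disjoint intervals have disjoint supports.

Since $(Pm,v)=(m,v)=0$, we have $(\Pi m,v)=-(P_xm,v)-(P_ym,v)$. Green's formula turns both terms into
integrals over the face. They are the same functional of $\sigma_x$ and of $\sigma_y$, with opposite
signs, because $\Theta v=-v$. Up to an overall sign, the coefficient of $\sigma_{n\alpha}$ in this
functional is $g_\alpha$ for $n\in B$ and zero otherwise. The errors decay exponentially with the
distance from the ends of $B$. With the appropriate sign of $v$,
\[
|(\Pi m,v)-\Delta M|\leq C,\qquad
\Delta M=\sum_{n\in B}\sum_\alpha g_\alpha(\sigma_{xn\alpha}-\sigma_{yn\alpha}).
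\]
For any collection of such differences with disjoint supports, and any real $t_j$, Eq.~(\ref{gd})
yields
\begin{equation}\label{diff}
\Bigl\langle\exp\sum_jt_j\Delta M_j\Bigr\rangle
\leq\exp\Bigl[C_4\sum_j\Bigl(\frac{t_j^2|B_j|}{\beta D}+|t_j|\Bigr)\Bigr].
\end{equation}

Statement (C) follows at once. By Eq.~(\ref{axes}), each component of the total moment is a
combination of $N^2/2$ differences $\Delta M$, with $B$ the whole ladder. In a uniform field we thus
need $|t_j|\leq C\beta\mu|H|$, and the partition function grows by at most the factor
$\exp(C\beta\mu^2H^2N^3/D+C\beta\mu|H|N^2)$. The second term is negligible for $N\to\infty$. No
condition on $T$ or $D$ has been used here.

\subsection{Long-range order}

Fix a small $\delta>0$ and put $t=1+\ln(1/\delta)$. Divide the links of all ladders, in the same way,
into {\it blocks} of $\ell$ to $2\ell$ links, where
\[
\ell=\lceil\ell_0\max\{1,1/(\beta D)\}\rceil .
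\]
The constant $\ell_0\geq\max\{5t,4C_4\}$ is chosen so that $2e^{-\ell_0/(16C_4)}\leq\delta$. A block is
{\it good} if it meets no wall and has at most $\ell/4$ excited links. Otherwise it is {\it bad}. The
unexcited links of a good block have a common sign, and consecutive good blocks of a ladder have the
same sign.

Consider first a set of $k$ blocks. The number of bad ones is at most $\sum y(\gamma)$, summed over the
defects that meet the set. Here $y(\gamma)=2+5|\gamma|/\ell$ for walls and $y(\gamma)=5|\gamma|/\ell$
for other defects. Expand $\prod[1+(e^{ty(\gamma)}-1)]$ and use Eq.~(\ref{defects}). Markov's
inequality and Eq.~(\ref{sums}) give
\begin{align}
\Pr(\mbox{all $k$ are bad})
&\leq\exp\Bigl[-tk+\sum_\gamma w(\gamma)(e^{ty(\gamma)}-1)\Bigr]\nonumber\\
&\leq\exp\bigl[k(-t+Ce^{2t}\ell e^{-\beta'W}+Cte^{-\beta'\varepsilon_0})\bigr].\label{bad}
\end{align}
For defects other than walls we have used $e^{ty}-1\leq(5t/\ell)e^{2|\gamma|}$.

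For $D\leq D_0$, large $\lambda$ forces $\beta$ to be large. If $\beta D\leq1$, then
$\ell e^{-\beta'W}\leq C\ell_0/\lambda$. If $\beta D>1$, then
$\ell e^{-\beta'W}\leq2\ell_0e^{-\beta W/2}$. Hence the bound (\ref{bad}) is at most $\delta^k$ once
$\lambda$ exceeds a constant depending on $\delta$.

Consider next $k$ pairs of laterally adjacent blocks. Identify link $n$ with cell $n$. If the two blocks
of a pair are good and have opposite signs, then $|\Delta M|\geq\ell$. Use Eq.~(\ref{diff}) with
$t_j=\pm\beta D/(8C_4)$, and sum over the signs. The probability that all $k$ pairs are good and
opposite is at most
\begin{equation}
\bigl(2e^{-\beta D\ell/(16C_4)}\bigr)^k\leq\delta^k .
\end{equation}

Call a bond of the lattice of blocks {\it broken} unless it joins two good blocks of equal sign.
Suppose that $k$ given bonds in a coordinate plane are broken. Either at least $k/2$ of them join good
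blocks of opposite sign, or at least $k/8$ of their end blocks are bad. The probability is thus at most
$2^k\delta^{k/2}+4^k\delta^{k/8}\leq(6\delta^{1/8})^k$.

Ignore the periodic bonds. Each coordinate plane is then a rectangle with sides between
$N'=(N-1)/(2\ell)$ and $N$. If two of its blocks are not connected by unbroken bonds, they are
separated by a dual path of $k$ broken bonds, either closed or ending on the boundary. For $k<N'/2$ the
path cannot join opposite sides, and must pass within a distance $Ck$ of one of the two blocks. There
are at most $Ck^23^k$ such paths. For larger $k$ there are at most $CN^23^k$. The probability of
separation is at most
\[
C\sum_{k\geq1}k^2(18\delta^{1/8})^k+CN^2\sum_{k\geq N'/2}(18\delta^{1/8})^k\leq C\delta^{1/8}
\]
for small $\delta$ and large $N$.

Any two blocks can be compared through a third, using one horizontal and one vertical plane. They are
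therefore good and of equal sign with probability at least $1-C\delta^{1/8}$. Finally, every spin
belongs to a link. By Eqs.~(\ref{defects}) and (\ref{sums}), that link is excited with probability at
most $Ce^{-\beta'\varepsilon_0}$. Hence
\[
\langle\sigma_i\sigma_j\rangle\geq1-C\delta^{1/8}-Ce^{-\beta'\varepsilon_0}.
\]
Choosing first $\delta$ small and then $\lambda$ large proves (B).

\section{Comparison with Tb$_2$Cu$_3$ and Dy$_2$Cu$_3$}
\label{comp}

In the model of Ref.~\cite{ev}, the L ions occupy the vertices of a ladder and a Cu ion sits on each
edge. All spins take the values $\pm\frac12$. The L--Cu exchange is $J>0$. An exchange $J'\leq0$ couples
each rung Cu to the four adjacent leg Cu ions, and $J''\leq0$ couples two L ions across a Cu. Making a
pair antiparallel changes the energy by $J/2$, $J'/2$ or $J''/2$, respectively. We assume
\begin{equation}\label{cond}
J+2J'+J''>0,
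\end{equation}
which holds for the parameters fitted to both compounds (Table~\ref{tab}).

Take as a cell one rung and the two leg Cu ions that follow it, so that $p=5$. Let
$\tilde\varepsilon_n$ be the energy of the plaquette between rungs $n$ and $n+1$, measured from the
ferromagnetic state, with the couplings inside each rung counted at half weight. Let $n_l$ and $n_r$ be
the numbers of antiparallel L--Cu pairs on its legs and rungs. Two second neighbors can be antiparallel
only if one of the two L--Cu pairs between them is. Charging each negative term to such a pair gives
\begin{equation}\label{plaq}
\tilde\varepsilon_n\geq\tfrac12(J+J'+J'')\,n_l+\tfrac14(J+2J'+J'')\,n_r .
\end{equation}

Let $u_n\leq n_l$ count the antiparallel leg pairs inside cell $n$, and put
\[
\varepsilon(\sigma_n,\sigma_{n+1})=\tilde\varepsilon_n+\tfrac14(J+J'+J'')(u_{n+1}-u_n).
\]
The added terms cancel in the sum over the ladder. By Eq.~(\ref{plaq}), $\varepsilon$ is nonnegative
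and vanishes exactly when all ten spins agree. The assumptions of Section~\ref{model} are thus
satisfied.

A wall contains at least one antiparallel pair on each leg. A straight cut across the two legs gives
equality in Eq.~(\ref{plaq}). Therefore
\begin{equation}
W=J+J'+J'' .
\end{equation}
The second-neighbor exchange thus enters $T_C$ at leading order. It lowers $W$ by 36\% in Tb$_2$Cu$_3$
and by 43\% in Dy$_2$Cu$_3$.

\begin{table}[h]
\begin{tabular}{c|cccc|ccc}
&$J$ (K)&$J'=J''$ (K)&$g_{\rm L}$&$T_C$ (K)&$W$ (K)&$D$ (K)&$\lambda(T_C)$\\ \hline
Tb$_2$Cu$_3$&5.6&$-1.0$&18.0&0.81&3.6&0.038&4.0\\
Dy$_2$Cu$_3$&4.6&$-1.0$&19.6&0.75&2.6&0.045&1.9
\end{tabular}
\caption{The first four columns are from Ref.~\cite{ev}. The others are calculated with
$\mu=g_{\rm L}\mu_{\rm B}/2$, $\mu_{\rm B}^2/k_{\rm B}=0.623$~K\,\AA$^3$, and $b=11$~\AA, the L--L
distance across a Cu bridge reported there.}
\label{tab}
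\end{table}

The observed ordering temperatures are about twenty times $D$. Nevertheless, $\lambda(T_C)$ is of order
unity in both compounds, with no parameter adjusted here. This supports the dipolar mechanism proposed
in Ref.~\cite{ev}.

The comparison is one of orders of magnitude only. We have not evaluated the constants in (A) and (B),
and we have neglected the splitting of about 0.2~K between the two lowest Tb singlets. Also, the mirror
packing is an idealization, since the structures of these compounds were not fully determined in
Ref.~\cite{ev}. Statement (A) does not depend on the packing, but (B) and (C) do not settle the
magnetic structure of the actual crystals.

\section{Concluding remarks}

We have shown that dipolar forces alone can order ferromagnetic Ising ladders, including ladders with
competing exchange, at temperatures far above the dipolar energy. For mirror packings the order is
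antiferromagnetic and carries no weak ferromagnetic moment. The ordering temperature obeys
Eq.~(\ref{law}), which extends the law of Weng, Griffiths and Fisher to a nonsummable interaction of
both signs.

For every packing, order is impossible while $D\xi/T$ is small. The criterion $T_C\sim D\xi^2$ therefore
cannot be carried over to Ising ladders: it would give $T_C\simeq2W/\ln(W/D)$, asymptotically twice the
upper bound. A proof of order for packings without mirror planes, and the isotropic case represented by
Gd$_2$Cu$_3$, are not covered by the present work.

\appendix*
\section{DIPOLAR COST OF REVERSING SLABS}

Here we prove Eq.~(\ref{twist}), and may assume $r\geq1$. The point is that, at each lateral wave
vector, the slowly decaying part of the interaction across the cuts has a rank of order $r$. Gaussian
domination then bounds its effect by a determinant.

The matrix $Q$ commutes with translations by two columns. A unitary Bloch transformation gives
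amplitudes $\hat\sigma_k(n)\in\mathbb C^{4p}$, for $N^2/4$ wave vectors with $|k_i|\leq\pi/(2a_i)$. For
every $n$ they satisfy $\sum_k|\hat\sigma_k(n)|^2=pN^2$. We claim that the blocks of $Q$ obey, for
$n>n'$,
\begin{equation}\label{fiber}
Q_k(n,n')=\beta D\bigl[\,|k|e^{-|k|(n-n')}A_k+O(e^{-c(n-n')})\bigr],
\end{equation}
where $A_k$ is independent of $n$ and $n'$, and $\|A_k\|\leq C$.

The projection $P$ acts separately on each lateral Fourier component $\kappa=k+G$, with $G$ a
reciprocal vector of the doubled cell. Its symbol is $(\kappa,q_z)(\kappa,q_z)^T/(|\kappa|^2+q_z^2)$.
For $z>z'$ its kernel is therefore
\[
\tfrac12|\kappa|e^{-|\kappa|(z-z')}\,\omega\omega^T,\qquad\omega=(\kappa/|\kappa|,\,i),
\]
and is zero when $\kappa=0$. Let the integer $n_0$ exceed the axial extent of the balls of one cell. For
$n-n'>n_0$, the component $\kappa$ contributes $\beta D|\kappa|e^{-|\kappa|(n-n')}$ times a fixed
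matrix of norm at most $Ce^{|\kappa|n_0}$. The term $G=0$ is the one displayed in Eq.~(\ref{fiber}). The
other terms have $|\kappa|\geq c$, and their sum decays exponentially, as does the contribution of the
$P_x$. For $n-n'\leq n_0$ it is enough that $\|Q\|\leq C\beta D$. This proves the claim.

Put $X=Q-sQs$, whose blocks are $(1-s_ns_{n'})Q_k(n,n')$. Let $L_k$ be the Hermitian matrix with zero
diagonal blocks and
\[
L_k(n,n')=\beta D(1-s_ns_{n'})\,|k|e^{-|k|(n-n')}A_k,\qquad n>n' .
\]
On each of the $r+1$ intervals where $s$ is constant, a vector in the range of $L_k$ has the form
$e^{-|k|n}v_1+e^{|k|n}v_2$, with $v_1,v_2\in\mathbb C^{4p}$. Hence
\begin{equation}\label{rank}
{\rm rank}\,L_k\leq8p(r+1)\leq16pr,\qquad L_0=0 .
\end{equation}

By Eq.~(\ref{fiber}), $X_k-L_k\leq V$, where $V$ is diagonal and independent of $k$, with entries
\[
V_n=C\beta D\sum_{n':\,s_{n'}\neq s_n}e^{-c|n-n'|}.
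\]
At most $rd$ pairs of cells at distance $d$ have different signs $s$. Therefore
\begin{equation}\label{V}
\sigma\cdot V\sigma=pN^2\sum_nV_n\leq C\beta DrN^2 .
\end{equation}
The real symmetric matrix $Y=X-V$ satisfies $Y_k\leq L_k$. It also satisfies $Y\leq Q$, because $sQs$
and $V$ are nonnegative.

For $\tau>0$, take the positive part of $(Q+\tau)^{-1/2}Y(Q+\tau)^{-1/2}$. It is real, commutes with
the translations, and lies between 0 and 1. Its rank at wave vector $k$ is the number of positive
eigenvalues of $Y_k$, which is at most ${\rm rank}\,L_k$. Letting $\tau\to0$ along a convergent
subsequence, we obtain a matrix $\Xi$ with
\begin{equation}\label{Xi}
Y\leq Q^{1/2}\Xi Q^{1/2},\qquad0\leq\Xi\leq1,\qquad{\rm rank}\,\Xi_k\leq16pr,\qquad\Xi_0=0 .
\end{equation}

The eigenvalues of $\Xi$ may reach 1, so a fraction of $Y$ must be bounded separately. Put
$c_k=|k|^2/k_*^2\leq1$, where $k_*$ is the distance to the zone corner. The Schwarz inequality in $k$
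gives, for every configuration,
\begin{equation}\label{point}
\sum_kc_k\hat\sigma_k^\dagger Y_k\hat\sigma_k
\leq\sum_kc_k\hat\sigma_k^\dagger L_k\hat\sigma_k
\leq C\beta DN^2\sum_{d\geq1}rd\,\sup_k|k|^3e^{-|k|d}\leq C\beta DrN^2,
\end{equation}
since the supremum is at most $C/d^3$. Let $\Xi'$ be the real symmetric matrix with
$\Xi'_k=(1-c_k)\Xi_k$, and let $\zeta=Q^{1/2}\sigma$. Equations~(\ref{V})--(\ref{point}) give
\begin{equation}\label{split}
Q(\sigma)-Q(s\sigma)\leq C\beta DrN^2+\zeta\cdot\Xi'\zeta .
\end{equation}

Gaussian domination states that $\langle e^{v\cdot\zeta}\rangle\leq e^{|v|^2/2}$ for all real $v$.
Average this inequality over a Gaussian vector $v$ of covariance $\Xi'<1$. The result is
\[
\langle e^{\zeta\cdot\Xi'\zeta/2}\rangle\leq\det(1-\Xi')^{-1/2}
\leq\prod_{k\neq0}c_k^{-8pr}\leq e^{CrN^2},
\]
where the last step uses $\sum_{k\neq0}\ln(k_*/|k|)\leq CN^2$. Together with Eq.~(\ref{split}), this
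proves Eq.~(\ref{twist}).

\end{document}
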